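\documentclass[11pt]{article}
\usepackage{amssymb,amsmath}
\usepackage[margin=1in]{geometry}

\newtheorem{assumption}{Condition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}

\newcommand{\tr}{\mathrm{tr}}
\newcommand{\cov}{\mathrm{cov}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\M}{\mathfrak{M}}
\newcommand{\hb}{\widehat\beta_n}
\newcommand{\bo}{\beta_{n,0}}
\newcommand{\hu}{\widehat u}

\title{A short proof of the generalized BIC expansion in misspecified models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The generalized Bayesian information criterion (GBIC) of Lv and Liu rests on an expansion of the log-marginal likelihood in misspecified generalized linear models. We derive this expansion from one inequality for a convex function of a real variable. The inequality compares the quasi-likelihood with a Gaussian function on the whole parameter space. Maximizing and integrating it completes the proof, with no prior theory of the estimator and no convergence theorem for integrals. The argument needs fewer assumptions, gives a rate for the remainder, and also yields the expansions behind $\mathrm{GBIC}_p$ and the generalized AIC. The GBIC formula presupposes that the prior density is taken in standardized coordinates, as it is in the original proof. In the raw coordinates a Jacobian term must be added, and our theorem covers both cases.
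\end{abstract}

\section{Introduction}\label{sec1}

Suppose that responses $y_1,\dots,y_n$ are observed at fixed covariate values, and that several generalized linear models (GLMs), none of which need be correct, are to be compared. The Bayesian principle of Schwarz (1978) ranks the models by posterior probability. The Kullback--Leibler (KL) principle of Akaike (1974) ranks them by expected fit to new data. Lv and Liu (2014) expanded both principles under misspecification and obtained the criteria GBIC, $\mathrm{GBIC}_p$ and GAIC. Their main result, Theorem 1, is the expansion of the log-marginal likelihood that defines GBIC.

Their proof first establishes concentration of the quasi-maximum likelihood estimator (QMLE). It then brackets the integrand between two Gaussian functions on a random ellipsoid around the QMLE, bounds three tail integrals, and compares perturbed determinants. Extensions to dependent data and to high dimensions are given by Eguchi (2016) and Demirkaya et al.\ (2018).

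Shorter routes to Laplace approximations exploit concavity of the log-likelihood. The shortest that we know is in Hjort and Pollard (1993, Section 4B), who treat posterior means for independent and identically distributed data. They combine a lemma on uniform convergence of convex processes, a lemma on nearness of minimizers, and dominated convergence for random functions. Brunel (2026, Theorem 2) centers at the target parameter instead of the estimator, splits the integral at a large radius, and bounds it from above and below. He obtains the expansion of the estimator from a separate theorem. See also Barber, Drton and Tan (2015), Rossell and Rubio (2019) and Miller (2021).

In this paper a single pointwise bound, Proposition \ref{prop1}, takes the place of these steps. The quantity to be expanded is the ratio of the integral of the quasi-likelihood to its maximum, and the bound controls both. Beyond one-variable calculus and the Gaussian integral, the proof of the main theorem uses only Markov's inequality.

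The ideas behind the bound have precedents. The works above use convexity to turn local quadratic growth into global linear growth. Our centering and normalization are those of local asymptotic normality, as in Brunel (2026). Linearity of the random part of a GLM log-likelihood is exploited by Bhattacharya and Pati (2020) and Spokoiny (2022). Cule and Samworth (2010, Proposition 2) show that convergence of log-concave densities improves to convergence in exponentially weighted norms. Our Lemma \ref{lem1} is an explicit version of that phenomenon for a Gaussian limit. The contribution here is this inequality and the short derivation it permits.

Section \ref{sec2} fixes the notation and Section \ref{sec3} states the expansions. Section \ref{sec4} gives the conditions and the pointwise bound. Section \ref{sec5} shows by example that the normalization of the prior matters, and Section \ref{sec6} concludes. The proofs are in the Appendix.

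\section{Misspecified models and selection principles}\label{sec2}

\subsection{The quasi-likelihood}

Fix a model $\M$ whose size $d=|\M|$ does not depend on $n$. Let $X=(x_1,\dots,x_n)^T$ be its deterministic $n\times d$ design matrix, and let $y$ be the observed value of the response vector $Y$. Expectations refer to the true distribution of $Y$. The quasi-log-likelihood and its mean are
\[
\ell_n(y,\beta)=y^TX\beta-\sum_{i=1}^n b(x_i^T\beta),\qquad
\eta_n(\beta)=E\,\ell_n(Y,\beta),\qquad \beta\in\mathbb R^d .
\]
We have omitted a term free of $\beta$, which would appear equally on both sides of the expansions. The QMLE $\hb$ maximizes $\ell_n(y,\cdot)$. The target $\bo$ maximizes $\eta_n$, or equivalently minimizes the KL divergence from the true distribution. Put
\[
A_n(\beta)=X^T\diag\{b''(x_i^T\beta)\}X,\qquad A_n=A_n(\bo),\qquad
B_n=\cov(X^TY),\qquad H_n=A_n^{-1}B_n .
\]
Thus $-A_n(\beta)$ is the Hessian of both $\ell_n(y,\cdot)$ and $\eta_n$. Throughout, $\bo$ exists and $B_n$ is finite and positive definite; the conditions of Lv and Liu presuppose this. We write $\|\cdot\|$ for the Euclidean and operator norms, and $|A|$ for the determinant of a matrix $A$.

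\subsection{The two principles}

Give $\M$ prior probability $\alpha_\M>0$, and give its parameter the prior distribution $\mu_\M$. The Bayesian principle maximizes
\[
S(y,\M)=\log\alpha_\M+\log\int\exp\{\ell_n(y,\beta)\}\,d\mu_\M(\beta)
\]
over the candidate models, whereas the KL principle maximizes $\eta_n(\hb)$. We write
\begin{equation}\label{prior}
d\mu_\M(\beta)=\pi_n(\beta)\,J_n\,d\beta ,
\end{equation}
where the deterministic number $J_n>0$ fixes the normalization of Lebesgue measure. For $J_n=1$, $\pi_n$ is the density of $\beta$. For $J_n=|n^{-1}B_n|^{1/2}$, it is the density of the \emph{standardized parameter} $(n^{-1}B_n)^{1/2}\beta$, regarded as a function of $\beta$.

\section{Expansions of the two principles}\label{sec3}

The conditions, together with the quantities $c,c_1,c_2,\delta_n$ and $\omega_n$, are given in Section \ref{sec4.1}. Each theorem below has weaker hypotheses than the theorem with the same number in Lv and Liu (2014).

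\subsection{The GBIC expansion}

\begin{theorem}\label{thm1}
Assume Conditions \ref{c1}--\ref{c4}, with any choice of $J_n$ in \eqref{prior}. Then $\hb$ exists and is unique with probability tending to one, and
\begin{equation}\label{general}
S(y,\M)=\ell_n(y,\hb)+\log J_n-\frac12\log|A_n|+\log\alpha_\M+\frac d2\log(2\pi)+\log c_n+\Delta_n ,
\end{equation}
where $c_n\in[c_1,c_2]$ and $\Delta_n=O_P(\omega_n+e^{-2\sqrt c\,\delta_n})=o_P(1)$. In particular, for $J_n=|n^{-1}B_n|^{1/2}$,
\begin{equation}\label{gbic}
S(y,\M)=\ell_n(y,\hb)-\frac{\log n}{2}\,d+\frac12\log|H_n|+\log\alpha_\M+\frac d2\log(2\pi)+\log c_n+o_P(1).
\end{equation}
\end{theorem}

Formula \eqref{gbic} is the main theorem of Lv and Liu. Their remainder, $o(1)$ with probability tending to one, has the same meaning as $o_P(1)$.

The normalization needs a comment. Lv and Liu describe the reference measure of the prior simply as Lebesgue measure. The Gaussian integrals in their Lemma 2 are, however, evaluated with respect to Lebesgue measure in the variable $(n^{-1}B_n)^{1/2}(\beta-\hb)$. Their proof therefore concerns $J_n=|n^{-1}B_n|^{1/2}$, and Demirkaya et al.\ (2018, Condition 4) write the standardized parameter into the prior condition explicitly.

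If the statement is instead read with $J_n=1$, it is false in general, as Section \ref{sec5} shows. By \eqref{general}, the correct formula in that case is \eqref{gbic} with $-\frac12\log|n^{-1}B_n|$ added to the right side. When $|n^{-1}B_n|$ stays bounded away from $0$ and $\infty$, the two readings differ only in the values of $c_1$ and $c_2$.

\subsection{The $\mathrm{GBIC}_p$ expansion}

Let $D_\M=E\{\eta_n(\bo)-\eta_n(\hb)\}$, the mean increase in KL divergence caused by estimating $\bo$.

\begin{theorem}\label{thm2}
Assume Conditions \ref{c1}--\ref{c5}, and let $\alpha_\M=Ce^{-D_\M}$ with $C$ a normalizing constant. For $J_n=|n^{-1}B_n|^{1/2}$,
\[
S(y,\M)=\ell_n(y,\hb)-\frac{\log n}{2}\,d-\frac12\tr(H_n)+\frac12\log|H_n|+\frac d2\log(2\pi)+\log(c_nC)+o_P(1),
\]
where $c_n\in[c_1,c_2]$.
\end{theorem}

\subsection{The GAIC expansion}

The trace correction in the next result goes back to Takeuchi (1976).

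\begin{theorem}\label{thm3}
Under Conditions \ref{c1}--\ref{c3} and \ref{c5},
\[
E\,\eta_n(\hb)=E\,\ell_n(Y,\hb)-\tr(H_n)+o(1).
\]
\end{theorem}

\section{Conditions and a pointwise bound}\label{sec4}

\subsection{Conditions}\label{sec4.1}

Define
\[
V_n(\beta)=B_n^{-1/2}A_n(\beta)B_n^{-1/2},\qquad V_n=V_n(\bo),\qquad
N_n(\delta)=\{\beta:\|B_n^{1/2}(\beta-\bo)\|\le\delta\}.
\]
The following are required for all large $n$.

\begin{assumption}\label{c1}
$X$ has rank $d$, and $b''$ exists and is positive on $\mathbb R$.
\end{assumption}

\begin{assumption}\label{c2}
$\lambda_{\min}(V_n)\ge c$ for a constant $c>0$.
\end{assumption}

\begin{assumption}\label{c3}
For some sequence $\delta_n\to\infty$, $\omega_n:=\sup_{\beta\in N_n(2\delta_n)}\|V_n(\beta)-V_n\|\to0$.
\end{assumption}

\begin{assumption}\label{c4}
For positive constants $c_1$ and $c_2$, $\pi_n\ge c_1$ on $N_n(2\delta_n)$ and $\pi_n\le c_2$ on $\mathbb R^d$.
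\end{assumption}

\begin{assumption}\label{c5}
The $Y_i$ are independent and $\sum_{i}(x_i^TB_n^{-1}x_i)^{3/2}E|Y_i-EY_i|^3=O(1)$. The QMLE exists almost surely and $E\|B_n^{-1/2}A_n(\hb-\bo)\|^3=O(1)$.
\end{assumption}

Condition \ref{c1} is Condition 1 of Lv and Liu. Condition \ref{c2} is the lower bound in their Condition 2, used only at $\bo$. Conditions \ref{c3} and \ref{c4} are parts of their Condition 5. Theorem \ref{thm1} thus dispenses with four of their assumptions: independence, $\lambda_{\min}(B_n)\to\infty$, $\delta_n/\sqrt{\log n}\to\infty$, and polynomial growth of $\lambda_{\max}(V_n)$.

Condition \ref{c5} is not used for Theorem \ref{thm1}. It follows from their Condition 4 and the moment bound in their Condition 6; their bound on third derivatives is not needed. Their Theorem 3 assumes their Condition 3 rather than their Condition 5. Taking equal arguments in that condition gives $\sup_{N_n(\delta)}\|V_n(\beta)-V_n\|\to0$ for each fixed $\delta$. Our Condition \ref{c3} then holds for a sufficiently slowly diverging $\delta_n$.

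\subsection{A Gaussian bound for the quasi-likelihood}\label{sec4.2}

Set
\[
\beta(u)=\bo+A_n^{-1/2}u,\qquad z=A_n^{-1/2}X^T(y-EY),\qquad K_n(u)=\eta_n(\bo)-\eta_n(\beta(u)).
\]
The function $K_n$ is deterministic, convex and nonnegative, and it vanishes with its gradient at $0$. Since $\ell_n(y,\beta)-\eta_n(\beta)=(y-EY)^TX\beta$, the rescaled quasi-likelihood is exactly
\begin{equation}\label{L}
L_n(u):=\exp\{\ell_n(y,\beta(u))-\ell_n(y,\bo)-\|z\|^2/2\}
=\exp\{z^Tu-\|z\|^2/2-K_n(u)\}.
\end{equation}
Finally, put $\rho_n=\omega_n/c$, $r_n=2\sqrt c\,\delta_n$ and $\varepsilon_n=(\rho_n+e^{-r_n})\exp\{(\|z\|+2)^2\}$.

\begin{proposition}\label{prop1}
Under Conditions \ref{c1}--\ref{c3}, $\varepsilon_n=O_P(\rho_n+e^{-r_n})=o_P(1)$. Whenever $\varepsilon_n<1$,
\begin{equation}\label{key}
\bigl|L_n(u)-e^{-\|u-z\|^2/2}\bigr|\le\varepsilon_n\,e^{-\|u\|}\qquad\text{for all }u\in\mathbb R^d .
\end{equation}
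\end{proposition}

\section{An example}\label{sec5}

We show that \eqref{gbic} can fail when $J_n=1$. Let $d=1$ and $b(\theta)=\theta^2/2$, and let the $Y_i$ be independent $N(0,\sigma^2)$. Take covariates with $A_n=\sum_ix_i^2\ge n$, and the uniform prior on $[-1/2,1/2]$. Then $\bo=0$, $B_n=\sigma^2A_n$ and $V_n(\beta)\equiv\sigma^{-2}$. With $J_n=1$, Conditions 1, 2 and 5 of Lv and Liu hold for $\delta_n=\log n$ and $c_1=c_2=1$. Since $\hb\sim N(0,\sigma^2/A_n)$,
\[
S(y,\M)-\ell_n(y,\hb)-\log\alpha_\M
=\log\int_{-1/2}^{1/2}e^{-A_n(\beta-\hb)^2/2}\,d\beta
=\frac12\log\frac{2\pi}{A_n}+o_P(1).
\]
This agrees with \eqref{general}, whereas \eqref{gbic} would give $\frac12\log(2\pi\sigma^2/n)+o_P(1)$. The discrepancy is $\frac12\log(B_n/n)$. It equals $\log\sigma$ when $x_i=1$. It is unbounded when $x_i=i$, so no other choice of $c_1$ and $c_2$ would repair the formula.

\section{Discussions}\label{sec6}

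All three expansions follow from \eqref{key}, whose random factor depends on the data only through $\|z\|$. This is why the main theorem needs only a second moment of the score, and why dependence among the responses causes no difficulty.

The proof also shows where the term $\frac12\log|H_n|$ comes from. The quasi-likelihood contributes $-\frac12\log|A_n|$, and $|B_n|$ enters through the scale of the prior. This explains the observation of Bhattacharya and Pati (2020) that no sandwich term arises in their bounds on the marginal likelihood.

We have kept the setting of Lv and Liu, with a canonical link and fixed dimension. The factor $\exp\{(\|z\|+2)^2\}$ makes the bound crude when $d$ grows, and we make no claim in that regime.

\appendix
\section{Proofs}

\subsection{Proof of Proposition \ref{prop1}}

\begin{lemma}\label{lem1}
Let $k$ be convex and twice differentiable, with $k(0)=k'(0)=0$ and $|k''-1|\le\rho\le1/2$ on $[0,r]$. Then, for $0\le R\le r/2$ and all $t\ge0$,
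\[
\bigl|e^{-k(t)}-e^{-t^2/2}\bigr|\le(\rho+e^{-r})\,e^{R^2-(R-1)t}.
\]
\end{lemma}

\noindent\emph{Proof.} We use the inequality $|e^{-x}-e^{-x'}|\le e^{-\min(x,x')}\min(1,|x-x'|)$. Since $k'(s)\ge s/2$ on $[0,2R]$ and $k'$ is nondecreasing,
\[
Rt-k(t)=\int_0^t\{R-k'(s)\}\,ds\le\int_0^{2R}(R-s/2)\,ds=R^2 .
\]
The same bound holds with $t^2/2$ in place of $k(t)$, so the first factor is at most $e^{R^2-Rt}$. The second factor is at most $\rho t^2/2\le\rho e^t$ if $t\le r$, by Taylor's theorem, and at most $1\le e^{t-r}$ if $t>r$. \hfill$\square$

\medskip
We have $E\|z\|^2=\tr(H_n)=\tr(V_n^{-1})\le d/c$. Markov's inequality gives $\|z\|=O_P(1)$, and the first assertion follows.

Fix a unit vector $a$, and put $k(t)=K_n(ta)$ and $v=B_n^{1/2}A_n^{-1/2}a$. Then $v^TV_nv=1$, so $\|v\|^2\le1/c$. Hence, for $0\le t\le r_n$,
\begin{equation}\label{ray}
\beta(ta)\in N_n(2\delta_n)\qquad\text{and}\qquad
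|k''(t)-1|=\bigl|v^T\{V_n(\beta(ta))-V_n\}v\bigr|\le\rho_n .
\end{equation}
Let $R=\|z\|+2$. If $\varepsilon_n<1$, then $\rho_n<e^{-4}<1/2$ and $r_n>R^2\ge2R$. Lemma \ref{lem1} therefore applies along every ray, and gives
\[
\bigl|e^{-K_n(u)}-e^{-\|u\|^2/2}\bigr|\le\varepsilon_n\,e^{-(\|z\|+1)\|u\|}\qquad\text{for all }u .
\]
Multiplying by $e^{z^Tu-\|z\|^2/2}\le e^{\|z\|\|u\|}$ and using \eqref{L} yields \eqref{key}. \hfill$\square$

\subsection{Proof of Theorem \ref{thm1}}

We work on the event $\{\varepsilon_n<1\}$, whose probability tends to one. The constants in $O(\varepsilon_n)$ depend only on $d,c_1,c_2$.

1) \emph{Maximize \eqref{key}.} The positive, strictly log-concave function $L_n$ tends to $0$ at infinity, so it has a unique maximizer $\hu$, and $\hb=\beta(\hu)$. The Gaussian function in \eqref{key} has maximum $1$, so
\begin{equation}\label{max}
|L_n(\hu)-1|\le\varepsilon_n .
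\end{equation}

2) \emph{Integrate \eqref{key}.} Let $p(u)=\pi_n(\beta(u))$, and let $\varphi$ be the $N(0,I_d)$ density. Since $p\le c_2$,
\[
(2\pi)^{-d/2}\int L_n(u)p(u)\,du=m_n+O(\varepsilon_n),\qquad
m_n:=\int\varphi(u-z)p(u)\,du\le c_2 .
\]
By \eqref{ray} and Condition \ref{c4}, $p(u)\ge c_1$ for $\|u\|\le r_n$. Thus $p(u)\ge c_1(1-e^{\|u\|-r_n})$ for all $u$, and
\[
m_n\ge c_1-c_1e^{\|z\|-r_n}\int e^{\|w\|}\varphi(w)\,dw=c_1-O(\varepsilon_n).
\]
Hence $c_n:=\max(c_1,m_n)$ lies in $[c_1,c_2]$ and differs from $m_n$ by $O(\varepsilon_n)$.

3) \emph{Divide.} The substitution $\beta=\beta(u)$ gives
\[
\int e^{\ell_n(y,\beta)-\ell_n(y,\hb)}\,d\mu_\M(\beta)
=\frac{J_n}{|A_n|^{1/2}}\,\frac{\int L_n(u)p(u)\,du}{L_n(\hu)}
=\frac{J_n(2\pi)^{d/2}}{|A_n|^{1/2}}\,\frac{c_n+O(\varepsilon_n)}{1+O(\varepsilon_n)} .
\]
Taking logarithms proves \eqref{general}. For $J_n=|n^{-1}B_n|^{1/2}$ we have $J_n|A_n|^{-1/2}=n^{-d/2}|H_n|^{1/2}$, which gives \eqref{gbic}. \hfill$\square$

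\subsection{Proof of Theorems \ref{thm2} and \ref{thm3}}

Let $\hu=A_n^{1/2}(\hb-\bo)$. When $\varepsilon_n<1$, the bounds \eqref{key} and \eqref{max}, neither of which involves the prior, give $e^{-\|\hu-z\|^2/2}\ge1-2\varepsilon_n$. Hence $\hu=z+o_P(1)$. With \eqref{L} and \eqref{max}, this yields
\begin{equation}\label{inprob}
z^T\hu=\|z\|^2+o_P(1),\qquad K_n(\hu)=\tfrac12\|z\|^2+o_P(1).
\end{equation}

We next justify taking expectations. The matrix $Q=A_n^{-1/2}B_n^{1/2}$ satisfies $Q^TQ=V_n^{-1}$, so $\|Q\|\le c^{-1/2}$. Also,
\[
\hu=Q\,B_n^{-1/2}A_n(\hb-\bo),\qquad z=Q\sum_iB_n^{-1/2}x_i(Y_i-EY_i).
\]
The inequality of Rosenthal (1970) states that independent centered real variables $\xi_i$ satisfy
\[
E\Bigl|\sum_i\xi_i\Bigr|^3\le C_0\Bigl\{\Bigl(\sum_iE\xi_i^2\Bigr)^{3/2}+\sum_iE|\xi_i|^3\Bigr\}
\]
for an absolute constant $C_0$. Apply it to each coordinate of the sum in the formula for $z$; each coordinate has variance one. Condition \ref{c5} then shows that $E\|z\|^3$ and $E\|\hu\|^3$ are bounded. Moreover $0\le K_n(\hu)\le z^T\hu$, because $L_n(\hu)\ge L_n(0)$. Thus all terms in \eqref{inprob} are bounded in $L^{3/2}$, so the remainders are uniformly integrable and tend to zero in mean. Since $E\|z\|^2=\tr(H_n)$,
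\[
E(z^T\hu)=\tr(H_n)+o(1),\qquad D_\M=EK_n(\hu)=\tfrac12\tr(H_n)+o(1).
\]
Substituting $\log\alpha_\M=\log C-D_\M$ in \eqref{gbic} proves Theorem \ref{thm2}. Theorem \ref{thm3} follows by taking expectations in the identity
\[
\ell_n(Y,\hb)-\eta_n(\hb)=(Y-EY)^TX\bo+z^T\hu ,
\]
in which the first term on the right has mean zero. \hfill$\square$

\end{document}
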